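# Exact scaling of the stripe threshold for lattice bosons coupled to Rydberg $p$-states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field calculations suggest that the anisotropic interaction of Rydberg $p$-states favours density modulation in a lattice Bose gas more than the isotropic interaction of $s$-states does. We determine the size of this advantage in the two-component Bose-Hubbard model without a mean-field approximation. For the interaction $(V_0\sin^4\theta+V_1)/r^6$ with large $V=V_0+V_1$, we prove that a fluid of delocalized Rydberg excitations persists up to a detuning of order
$$\Omega\,\max\left\{(V/\Omega)^{1/35},\ (V/\Omega)^{1/7}(V_1/V)^{2/17}\right\},$$
where $\Omega$ is the Rabi coupling. Above it the Rydberg density takes its classical order of magnitude and, for $V_1\ll V$, the excitations form filaments along the magnetic field. The density bounds on both sides are sharp up to constant factors. Anisotropy thus lowers the threshold by a factor that grows as $(V/\Omega)^{4/35}$ when $V_1$ is small. Gutzwiller theory predicts stripe-like densities in an unbounded range of detunings where the exact ground state does not have them.

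## Introduction

Bosons in an optical lattice that are coupled to a Rydberg level can develop density order while their ground-state component stays mobile. Mean-field and dynamical mean-field studies of $s$-states found density waves and supersolids on square and triangular lattices [1,2]. Barbier, Lütjeharms and Hofstetter [3] treated $p$-states, whose repulsion nearly vanishes along the magnetic field. Their Gutzwiller calculation at $V_0/\Omega=1000$ showed that modulated phases set in at smaller detuning than for $s$-states. They attributed this to easier tunneling in a striped background.

Product states are unreliable exactly where this boundary lies. Vermersch *et al.* [4] noted for frozen $p$-state atoms that such states strongly overestimate the energy of the disordered phase. They miss the superatom, a single excitation shared by a whole blockade region [5]. For isotropic interactions, Weimer *et al.* [6] included the blockade in a scaling theory, which gives the Rydberg density $(\Omega/V)^{2/7}$ in two dimensions and was extended to finite detuning in Ref. [7]. Quantum Monte Carlo studies of stripe supersolids [8,9] concern single-component models. To our knowledge, no controlled result says when $p$-state stripes appear in the correlated Rydberg fluid.

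Here we locate this threshold, up to a constant factor, for every ratio $V_1/V_0$ and every lattice direction of the field. The exponent $2/7$ and the isotropic limit agree with Refs. [6,7] and are not claimed as new. The new results are the anisotropic threshold, with exponents $1/35$ and $2/17$, and the structure of the state on either side.

Section I defines the model and outlines the method. Section II states the result and compares the interaction geometries. All proofs are in the Supplementary material.

## I. System and method

We use the Hamiltonian of Ref. [3] with immobile, hard-core Rydberg atoms ($J_e=0$, $U_e=\infty$). Let $b_x$ annihilate a ground-state atom, $n_x=b_x^\dagger b_x$, and let $\sigma_x^+$ create a Rydberg atom, with occupation $\nu_x\in\{0,1\}$. After a change of sign of the Rydberg orbital,
$$H=H_g+\sum_x(U_{ge}n_x-\delta)\nu_x+W-\sum_xR_x, \tag{1}$$
where
$$H_g=-J\sum_{\langle xy\rangle}(b_x^\dagger b_y+\mathrm{h.c.})+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x\Big],$$
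$$W=\sum_{\{x,y\}}v(x-y)\nu_x\nu_y,\qquad R_x=\frac\Omega2(\sigma_x^+b_x+\mathrm{h.c.}).$$
Here $v(z)=2[V_0\sin^4(\theta-\theta_0)+V_1]/|z|^6$ with $V_0,V_1\ge0$, and $\delta=\Delta+\mu$ is the detuning measured from the chemical potential. The occupations $n_x$ are not truncated.

We set $\Omega=1$ and fix $J,U>0$, $0\le U_{ge}<\infty$ and $\mu>-4J$. The last condition says that the lattice is not empty in the absence of the laser. The field points along a lattice direction, for example $\theta_0=0$ or $\pi/4$. We use a lattice basis whose second vector is parallel to it, so $z_1$ is the transverse coordinate. This changes distances only by bounded factors.

The constants $c,C>0$ may depend on these fixed data, but not on $V_0$, $V_1$, $\delta$ or the volume. We write $f\asymp g$ for $cg\le f\le Cg$.

The system is a torus $\Lambda$ with periodized interaction, whose side is a power of two much larger than all other lengths. Let $\psi$ be a grand-canonical ground state with definite atom number, and $E_0$ its energy. By the Perron-Frobenius theorem, $\psi$ is positive in the occupation basis and translation invariant.

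Besides the Rydberg density $\rho=\langle\nu_x\rangle$, we use two observables. With $\Theta_s(z)=(1-|z_1|/s)_+(1-|z_2|/s)_+$, define
$$K(s)=\frac1\rho\sum_z\Theta_s(z)\langle\nu_0\nu_z\rangle,\qquad \xi(s)^4=\frac1{\rho K(s)}\sum_zz_1^4\,\Theta_s(z)\langle\nu_0\nu_z\rangle .$$
$K(s)$ counts the excitations within distance $s$ of a given one, itself included. $\xi(s)$ is their spread transverse to the field.

The method is to replace the contents of a region by a trial state, which cannot lower the energy below $E_0$. The resulting operator inequalities are turned into probability bounds by exponential localization, in the spirit of Refs. [10,11]. Since no blockade acts along the field, clusters of excitations must be excluded separately on every length scale.

## II. Ground state phase diagram

Define the blockade length and the threshold
$$a=V^{1/7},\qquad \delta_c=\max\{a^{1/5},\ a^{3/17}V_1^{2/17}\}, \tag{2}$$
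and, for $\delta>0$, the lengths
$$q=\max\{1,(V_1/\delta)^{1/6}\},\qquad d=\big(V/(q\delta)\big)^{1/5}. \tag{3}$$

**Theorem.** *For all sufficiently large $V$, uniformly in $V_1/V$:*

*(a) If $-a\le\delta\le c\,\delta_c$, then*
$$\rho\asymp a^{-2},\qquad \langle R_x\rangle\asymp a^{-1},\qquad K(a)\le C.$$

*(b) If $C\delta_c\le\delta\le V$, then $\rho\asymp1/(qd)$, and for $q\le s\le d$,*
$$K(s)\asymp s/q,\qquad \xi(s)\le Cs^2/d .$$

### A. Superatom fluid

In regime (a) each blockade area holds a bounded number of excitations on average. This is true even for $V_1=0$, when a whole column could be excited at no interaction cost. The laser energy per excitation is $\langle R_x\rangle/\rho\asymp a$, the collective Rabi frequency of $a^2$ sites.

This restricts symmetry breaking. In any decomposition of the ground state into symmetry-broken components, a fraction at least $c$ of the sites has Rydberg occupation at least $c\rho$ (Appendix C). A solid or supersolid whose excitations are confined to a vanishing fraction of the sites is therefore excluded throughout (a).

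### B. Filaments

In regime (b), $K(s)$ grows linearly, as for points with spacing $q$ on a line. An uncorrelated gas of the same density would give only about $1+s^2/(qd)$. The bound on $\xi$ shows that these lines follow the field. They extend at least over distances of the order of their mean separation $d$.

For $V_1\le\delta$ we have $q=1$ and $\rho\asymp(\delta/V)^{1/5}$. For $s\ll\sqrt d$, almost all excitations counted by $K(s)$ then lie in a single lattice column and fill a finite fraction of it.

The following heuristic explains Eq. (2). A filament shifts the Rydberg level at distance $r$ by about $V/(qr^5)$. This exceeds the collective frequency $a$ for $r\lesssim(a^6/q)^{1/5}$. Destroying the fluid in that strip costs $1/a$ per site, or $a^{1/5}q^{4/5}$ per filament atom. Equating this cost to the gain $\delta$ gives $\delta_c$.

### C. Role of the interaction geometry

Just below the threshold $\rho\asymp V^{-2/7}$ for every geometry. The theorem gives the following orders of magnitude at the threshold.

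| Interaction | $\delta_c$ | Growth factor of $\rho$ from $c\delta_c$ to $C\delta_c$ |
|---|---|---|
| isotropic, $V_1\asymp V$ | $V^{1/7}$ | $1$ |
| $V^{1/35}\le V_1\le V$ | $V^{1/7}(V_1/V)^{2/17}$ | $(V/V_1)^{8/85}$ |
| $V_1\le V^{1/35}$ | $V^{1/35}$ | $V^{16/175}$ |

For small $V_1$ there is thus a window $V^{1/35}\ll\delta\ll V^{1/7}$ in which $p$-state atoms form filaments while $s$-state atoms with the same $V$ remain a superatom fluid. The hopping and the choice of lattice direction affect only prefactors. In this limit the advantage of $p$-states does not rely on tunneling along the stripes, and it holds for Mott and superfluid backgrounds alike.

### D. Comparison with Gutzwiller theory

Let $V_1\le1$, as in Ref. [3]. In Appendix D we show that the best product state has mean Rydberg density
$$\rho_G\ge c\,(\delta/V)^{1/5}\qquad\text{for }C\le\delta\le V. \tag{4}$$
Gutzwiller theory therefore reaches the stripe density at a detuning that does not grow with $V$. In the range $C\le\delta\le cV^{1/35}$ it overestimates the exact density by a factor of at least $cV^{3/35}$.

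## III. Conclusion

We have proved that anisotropy lowers the detuning at which the superatom fluid gives way, and we have determined the exponents of this effect. The exact threshold still diverges with $V$, which product states fail to capture.

The result has limits. We have not evaluated the constants, so it gives no numerical boundary at $V/\Omega=1000$. Part (b) establishes stripe correlations up to the diverging length $d$. It does not prove infinite-range positional order or condensation, both of which a supersolid requires. Part (a) does not exclude a weak modulation of the fluid. Infinite $U_{ge}$ and irrational field directions are not covered.

## Supplementary material

We round $a$ up to a power of two, which changes only constants. Then $V_1\le a^7$ and
$$v(z)\asymp a^7z_1^4/|z|^{10}+V_1/|z|^6. \tag{A1}$$
Appendices A and B use no property of the translation-invariant interaction other than (A1).

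A *block* is an $a\times a$ square of a fixed grid, and $X$ is the set of excited sites. For a region $B$, we write $N_B$, $W_B$ and $R_B$ for the number of excitations, their mutual interaction and $\sum_{x\in B}R_x$. The lowest energy of $H_g$ on $B$ is $E_g(B)$. An *excess energy* $\mathcal E$ is $H_g$, restricted to some subgraph, minus its lowest eigenvalue.

### A. Local bounds

**Lemma 1.** *Let $\mathcal E$ be an excess energy, or $H-E_0$. For weights $0\le f_x\le1$ on its sites and any $\varepsilon>0$,*
$$\sum f_xn_x^2\le C\mathcal E+C\sum f_x,\qquad \sum f_xn_x\le\varepsilon\mathcal E+C_\varepsilon\sum f_x .$$

*Proof.* Let $H_S$ collect all terms containing $b_x$ or $b_x^\dagger$ with $x$ in a set $S$. Removing the ground-state atoms from $S$ makes $\langle H_S\rangle$ vanish and leaves the other terms unchanged. Hence
$$\mathcal E\ge H_S\ge\sum_{x\in S}\Big(\frac U2n_x^2-Cn_x-C-J\sum_{y\sim x}n_y\Big).$$
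Put $\tilde f_x=\max_y2^{-|x-y|}f_y$ and average over $S=\{\tilde f>t\}$ with $t$ uniform in $[0,1]$. Neighbouring values of $\tilde f$ are comparable, so $\mathcal E\ge\sum\tilde f_x(Un_x^2/4-C)$. Since $f\le\tilde f$ and $\sum\tilde f\le C\sum f$, the first bound follows. It implies the second. ∎

In particular $\langle n_x^2\rangle\le C$ in ground states. The Cauchy-Schwarz inequality then gives
$$\langle R_x\rangle\le\big(\langle\nu_x\rangle\langle n_x\rangle\big)^{1/2}\le C\sqrt\rho. \tag{A2}$$

**Lemma 2.** *Let $B$ be a union of blocks in the subgraph of an excess energy $\mathcal E$. For $0\le\alpha_x\le3$,*
$$\sum_{x\in B}\alpha_xR_x\le\tfrac12(W_B+\mathcal E)+C|B|/a .$$

*Proof.* For any positive function $t_x$ of the Rydberg occupations at the other sites, Cauchy-Schwarz gives
$$2R_x\le t_x\nu_x+(1-\nu_x)n_x/t_x. \tag{A3}$$
For $x$ in a block $Q$, let $Y=(X\cap Q)\setminus\{x\}$. Let $h_x=\min_{y\in Y}|x_2-y_2|$, with $h_x=a$ if $Y$ is empty. Choose
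$$t_x=1+h_x+\tfrac1{12}\sum_{y\in Y}v(x-y).$$

Ordering the excitations by height gives $\sum_{x\in X\cap Q}h_x\le2a$. Two excitations in one row interact with energy at least $ca$, so $N_Q\le a+CW_Q/a$. For large $a$ it follows that $\frac32\sum_{x\in Q}t_x\nu_x\le Ca+W_Q/2$.

Next consider the unexcited sites of one row. They share one value $h$ of $h_x$. If $Q$ contains no excitation, their sum of $1/t_x$ is at most 1. Otherwise let $y$ attain $h$. At most $2h+1$ of the sites have $|x_1-y_1|\le h$, and these contribute at most 2. The others have $v(x-y)\ge ca$ and contribute at most $C$. Thus $\sum_{x\in Q}(1-\nu_x)/t_x\le Ca$.

Finally, $\mathcal E$ commutes with all $\nu_x$. We may therefore apply Lemma 1 at fixed $X$, with $f_x=(1-\nu_x)/t_x$ on $B$. ∎

Taking $B=\Lambda$ and using $E_0\le E_g(\Lambda)$ gives
$$\langle W\rangle\le C|\Lambda|/a\qquad\text{at }\delta=0. \tag{A4}$$

**Lemma 3.** *Let $\delta\ge-a$, and let $B_0$ be the torus or a square of blocks whose side is a multiple of $2a$. There is a state on $B_0$ with definite atom number, at most one excitation per block, and energy at most $E_g(B_0)-c_0|B_0|/a$, where $c_0>0$.*

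*Proof.* Let $\Phi$ be a nonnegative ground state of $H_g$ on $B_0$ with definite atom number. Since $\mu>-4J$, a weak coherent state shows $E_g(B_0)\le-c|B_0|$. As $H_g\ge-(\mu+4J)\sum n_x$, the mean density of $\Phi$ is at least $c$.

Put $n_Q=\sum_{x\in Q}n_x$. On average over blocks, $\langle n_Q\rangle\ge ca^2$ and $\langle n_Q^2\rangle\le Ca^4$. Hölder's inequality gives $\langle n_Q^{1/2}\rangle\ge ca$ on average. The same holds on one of the four sublattices of blocks with period $2a$. On each block of that sublattice, apply to $\Phi$ the isometry
$$\big(1-p\,\mathbb 1_{n_Q>0}\big)^{1/2}+\sqrt p\,\sum_{x\in Q}\sigma_x^+b_x\,n_Q^{-1/2},$$
with $n_Q^{-1/2}=0$ when $n_Q=0$. The laser term gains $\sqrt{p(1-p)}\,\langle n_Q^{1/2}\rangle$. The costs per block are as follows.

- Hopping inside $Q$ is multiplied by $1-p/n_Q$, which costs at most $4Jp$.
- By positivity, each of the $O(a)$ boundary bonds keeps at least a fraction $1-p$ of its energy. This costs at most $Cpa$.
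- The $U_{ge}$ term costs at most $Cp\langle\max_{x\in Q}n_x\rangle\le Cpa$.
- The $\mu$ and $\delta$ terms cost at most $Cpa$, and the $U$ term decreases.
- The chosen blocks are at least $a$ apart, so $W$ costs at most $Cp^2a$.

For a small fixed $p$ the gain $c\sqrt p\,a$ dominates. ∎

For a configuration $X$, define
$$\gamma_s=\frac1s\sum_{x,y\in X}\Theta_s(x-y),\qquad W^L=\sum_{\{x,y\}\subset X}v(x-y)\min\{1,|x-y|/L\}.$$
Note that $\gamma_1=|X|$ and $W^L\le W$.

**Lemma 4.** *For powers of two $s\le\ell\le L$,*
$$\gamma_\ell\le8\gamma_s+C\ell^4La^{-7}W^L .$$
*Moreover $\gamma_\ell\ge\ell|X|^2/|\Lambda|$, and $\gamma_\ell\ge|X|^2/(4\ell)$ if $X$ lies in an $\ell\times\ell$ square.*

*Proof.* Write $z=x-y$ and
$$G(r,s)=\sum_{x,y\in X}(1-|z_1|/r)_+(1-|z_2|/s)_+=\frac1{rs}\sum_PN_P^2,$$
where $P$ runs over all $r\times s$ rectangles. Cauchy-Schwarz gives both lower bounds, and also $G(s,2s)\le2G(s,s)$. By (A1), for $s\le L$,
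$$\sum_{x,y\in X:\ |z|_\infty<2s}z_1^4\le Cs^9La^{-7}W^L. \tag{A5}$$
The summands of $G(2s,2s)$ and $G(s,2s)$ differ by at most $\Theta_{2s}(z)|z_1|/s$. Hölder's inequality and (A5) then give
$$\gamma_{2s}\le\gamma_s+\gamma_{2s}^{3/4}\big(Cs^4La^{-7}W^L\big)^{1/4}.$$
Hence $\gamma_{2s}^{1/4}\le\gamma_s^{1/4}+Cs\,(La^{-7}W^L)^{1/4}$. Sum over the scales from $s$ to $\ell/2$ and take the fourth power. ∎

### B. Suppression of Rydberg clusters

**Proposition 5.** *If $-a\le\delta\le c\delta_c$, then $\langle N_Q^2\rangle\le C$ for every block $Q$.*

*Proof.* Put $q_c=\max\{1,(V_1^5/a)^{1/34}\}$ and $\ell_c=(a^6/q_c)^{1/5}$. Then
$$\delta_c=a^{1/5}q_c^{4/5}=a^5/\ell_c^4,\qquad 1\le q_c\le\delta_c\le a\le\ell_c .$$
Also $V_1\le\delta_cq_c^6$, with equality if $q_c>1$.

We choose large powers of two $m$, $k$ and $\Gamma\ge k^2$, in this order, and then the constant in $\delta\le c\delta_c$. Let $\ell$ run over the powers of two from $\Gamma a$ to a top scale in $[\Gamma\ell_c,2\Gamma\ell_c)$. At scale $\ell$, tile the torus by *thin boxes* of width $\ell/k^2$ and height $\ell$. Set $M=m(\ell/a)^6$. Fix the thin box $T=[0,\ell/k^2)\times[0,\ell)$, and let $\chi$ project on $N_T\ge M/2$.

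We claim that
$$2(H-E_0-R_T)\ge\frac{\ell^2}a\Big[c\chi-C(1-\chi)-\frac CM\sum_{T'}\beta_{T'}(N_{T'}-64M)_+\Big]. \tag{B1}$$
The sum runs over thin boxes, with weights $\beta_{T'}\ge0$ and $\sum\beta_{T'}\le1$. It is absent at the top scale. The constants in (B1) may depend on $m,k,\Gamma$. Those in Steps 1 to 3 do not, unless stated.

*Step 1: replacement.* Below the top scale, define
$$B_n=[-\ell/k^2,2\ell/k^2)\times[-k\ell,(k+1)\ell),$$
$$B_1=[2\ell,5\ell)\times[-\ell,2\ell),\qquad B_0=[3\ell,4\ell)\times[0,\ell),$$
and $B=B_n\cup B_1$. Cut the at most $Ck\ell$ bonds that leave $B_n$, $B_1$ or $B_0$. Let $\mathcal E$ be the excess energy of the remaining graph on $B$.

In an arbitrary state, replace the contents of $B_0$ by the state of Lemma 3. Replace those of $B\setminus B_0$ by a ground state of $H_g$ with definite atom number and no excitations. The cut bonds then have zero expectation, and the new energy is at least $E_0$. In the original state, Lemma 1 bounds the cut hopping terms below by $-(H-E_0)-Ck\ell$. Dropping the nonnegative $U_{ge}$ term, we obtain
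$$\begin{aligned}2(H-E_0-R_T)\ge{}&c_0\ell^2/a+\mathcal E+W_B+W_{B,B^c}-R_B-2R_T\\&-\delta_+N_B-\sum_{y\notin B}\eta_y\nu_y-Ck\ell .\end{aligned} \tag{B2}$$
Here $W_{B,B^c}$ is the interaction between $B$ and its complement, and $\eta_y$ is the mean potential of the inserted excitations. If $r_y$ is the sup-distance from $y$ to $T$, then
$$\eta_y\le C\,\frac{\ell^2}a\,\frac mM\,(1+r_y/\ell)^{-6}. \tag{B3}$$

*Step 2: the negative terms.* Since $|B_n|\le9\ell^2/k$, Lemma 2 gives
$$R_{B_n}+2R_T\le\tfrac12(W_{B_n}+\mathcal E)+C\ell^2/(ka).$$
All remaining operators commute with $\chi$, so we treat its two values separately.

Let $\chi=1$. The excitations in $T$ create a potential of at least $cma$ on $B_1$. Using (A3) with $t_x=cma$ and Lemma 1,
$$R_{B_1}\le W_{T,B_1}+\tfrac12\mathcal E+C\ell^2/(ma).$$
A site $y\notin B$ with $r_y<k\ell$ is at transverse distance at least $\ell/k^2$ from $T$. It therefore feels a potential of at least $ck^{-18}ma$ from $T$. By (B3), $\eta_y\le Ca\Gamma^{-4}$. For large $\Gamma$, the term $W_{B,B^c}$ absorbs the contribution of all these sites.

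What remains is the detuning term and the sites with $r_y\ge k\ell$. In both, insert $N_{T'}\le64M+(N_{T'}-64M)_+$. The region $B$ contains at most $Ck^2$ thin boxes, and
$$\delta_+M\le m(2\Gamma)^4(\delta_+/\delta_c)\,\ell^2/a .$$
The distant boxes contribute at most $Cmk^{-2}\ell^2/a$ by (B3). Apart from the terms $(N_{T'}-64M)_+$, the right side of (B2) is thus at least
$$\frac{\ell^2}a\Big[c_0-C\Big(\frac1m+\frac1k+\frac m{k^2}+\frac k\Gamma+k^2m\Gamma^4\frac{\delta_+}{\delta_c}\Big)\Big].$$
Our order of choices makes the bracket at least $c_0/2$.

Let $\chi=0$. We bound $R_{B_1}$ by Lemma 2 and use (B3) for all $y$. This gives the lower bound $-C\ell^2/a$, again apart from the terms $(N_{T'}-64M)_+$. In both cases the coefficients of those terms sum to at most $C\ell^2/(aM)$. These last two constants depend on $m,k,\Gamma$. This proves (B1) below the top scale.

*Step 3: the top scale.* Repeat Step 1 with $B=T$ and no inserted excitations. With Lemma 2 this gives
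$$2(H-E_0-R_T)\ge W_T/2-\delta_+N_T-C\ell^2/a .$$
Let $s$ be $q_c$ rounded down to a power of two. If $s>1$, every pair with $|z|_\infty<s$ has $v\ge c\delta_c$. For $X\cap T$ we therefore have $\gamma_s\le(N_T+CW_T/\delta_c)/s$, which also holds for $s=1$. Moreover $\ell^5a^{-7}\le C\Gamma^5/(s\delta_c)$. Lemma 4 with $L=\ell$ yields
$$\frac{N_T^2}{4\ell}\le\frac{8N_T}s+\frac{C\Gamma^5W_T}{s\delta_c}.$$
If $\chi=1$, then $N_T\ge m\Gamma^5\ell/(4s)$, and so $W_T\ge cm\delta_cN_T$. Since $\delta_cM\asymp m\Gamma^4\ell^2/a$, the interaction dominates both negative terms. If $\chi=0$, the negative terms are bounded by a constant, depending on $m$ and $\Gamma$, times $\ell^2/a$. This completes the proof of (B1).

*Step 4: localization.* Let $\cosh\kappa=2$ and $F=e^{\kappa\min(N_T,M)}$. At the top scale take $F=e^{\kappa N_T}$ instead. In the occupation basis,
$$\langle F\psi,(H-E_0)F\psi\rangle=\tfrac12\sum_{i,j}(-H_{ij})(F_i-F_j)^2\psi_i\psi_j .$$
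Only $R_T$ changes $F$, and for its matrix elements $(F_i-F_j)^2\le2F_iF_j$. Since $\psi\ge0$, we get $\langle F\psi,(H-E_0-R_T)F\psi\rangle\le0$. Evaluating (B1) in $F\psi$ and using translation invariance gives, below the top scale,
$$\mathrm{Prob}(N_T\ge M)\le Ce^{-\kappa M}+\frac CM\big\langle(N_T-64M)_+\big\rangle .$$

Set $\tau_\ell=\langle(N_T-M)_+^2\rangle$. The box $T$ lies in a thin box of scale $2\ell$, whose threshold is $64M$. Also $(N_T-M)_+\le63M\,\mathbb 1_{N_T\ge M}+(N_T-64M)_+$, and all these numbers are integers. Hence
$$\tau_\ell\le CM^2e^{-\kappa M}+CM\tau_{2\ell}.$$
At the top scale, (B1) gives $\langle e^{2\kappa N_T}\chi\rangle\le Ce^{\kappa M}$, so $\tau_\ell\le Ce^{-\kappa M}$. Iterating, with $M_j=64^jm\Gamma^6$,
$$\tau_{\Gamma a}\le\sum_{j\ge0}C^{j+1}M_0\cdots M_{j-1}M_j^2e^{-\kappa M_j}\le C .$$
A thin box of the lowest scale contains a block, so $\langle N_Q^2\rangle\le2M_0^2+2\tau_{\Gamma a}\le C$. ∎

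### C. Proof of the theorem

**Part (a).** Proposition 5 gives $\rho\le Ca^{-2}$ and $\rho K(a)\le Ca^{-2}$. By (A2), $\langle R_x\rangle\le C/a$. Lemma 3 and positivity of the interactions give
$$E_g(\Lambda)-|\Lambda|\big(\langle R_x\rangle+\delta_+\rho\big)\le E_0\le E_g(\Lambda)-c_0|\Lambda|/a .$$
Since $\delta_c\le a$, we have $\delta_+\rho\le c_0/(2a)$ if the constant in $\delta\le c\delta_c$ is small enough. Thus $\langle R_x\rangle\ge c/a$, and (A2) gives $\rho\ge ca^{-2}$. This proves (a).

For the statement in Sec. II A, suppose the state is locally a mixture of states $\omega$. Let $P$ be the weight of those with $\omega(\nu_0)\ge\varepsilon a^{-2}$. We have $\omega(R_0)\le[\omega(\nu_0)\omega(n_0)]^{1/2}$ and $\langle n_0^2\rangle\le C$. Hölder's inequality therefore gives $c/a\le\langle R_0\rangle\le C(\sqrt\varepsilon+P^{1/4})/a$. For small $\varepsilon$ it follows that $P\ge c$, and the same holds at every site.

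**Part (b).** Round $q$ down and $d$ up to powers of two. As $K$ and $K\xi^4$ increase with $s$, it suffices to treat powers of two $s$. We have
$$a^7\asymp q\delta d^5,\qquad q\le d,\qquad q\le q_c\le\delta,\qquad qd\le Cq_c^{16/25}a^{34/25}\le Ca^2. \tag{C1}$$

*Step 1: inserting filaments.* Start from the ground state at $\delta=0$, to which part (a) applies. Fix a large power of two $j$ and choose columns with spacing $jd$. Delete all excitations within distance $w=(a^6/q)^{1/5}$ of these columns. Then excite every $(jq)$-th site on them. This does not change $\langle H_g\rangle$, and the deletion does not increase any interaction energy. The costs per new excitation are:

- lost laser energy, at most $Cjqw/a\le Cj\delta_c$;
- interaction with the surviving excitations, at most $Ca^{-2}a^7w^{-4}\le C\delta_c$;
- the $U_{ge}$ term, at most $C$;
- interaction with other new excitations, at most $Cj^{-6}[V_1/q^6+a^7/(qd^5)]\le Cj^{-6}\delta$.

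Each new excitation gains $\delta$. For large $j$ and $\delta\ge C\delta_c$, we get $E_0(\delta)\le E_0(0)-c\delta|\Lambda|/(qd)$. Using $\psi$ as a trial state at zero detuning gives $E_0(0)\le E_0(\delta)+\delta\rho|\Lambda|$. Therefore
$$\rho\ge c/(qd). \tag{C2}$$

*Step 2: the interaction energy of the filaments.* The total $\langle W\rangle$ may be dominated by the fluid, so we isolate the relevant part. Let $\tilde W$ be the pair energy of
$$\tilde v(z)=v(z)\min\{1,|z|/d\}+c\,\delta\,\mathbb 1_{0<|z|_\infty<q}.$$
The last term is present only if $q>1$, and we choose $c$ so that it is at most $v(z)$. Then $v/2\le v-\tilde v/4\le v$. Hence Proposition 5 and (A4) apply to $H'=H|_{\delta=0}-\tilde W/4$. Let $E'$ be its lowest energy, and $\langle\cdot\rangle'$ the corresponding expectation.

Consider the first term of $\tilde v$. Pairs in equal or adjacent blocks contribute at most $C(a/d)\langle W\rangle'\le C|\Lambda|/d$. Two other blocks at distance about $ia$ have $\langle N_QN_{Q'}\rangle'\le C$ and contribute at most $Ca^2/(i^5d)$. Summed over blocks, this is again at most $C|\Lambda|/d$. The second term of $\tilde v$ contributes at most $C\delta|\Lambda|/a^2$, because $q\le a$. By (C1) and (C2), $\langle\tilde W\rangle'\le C\delta\rho|\Lambda|$.

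The variational principle gives
$$E'+\tfrac14\langle\tilde W\rangle-\delta\rho|\Lambda|\le E_0(\delta)\le E_0(0)\le E'+\tfrac14\langle\tilde W\rangle' .$$
Hence $\langle\tilde W\rangle\le C\delta\rho|\Lambda|$. Its two terms yield
$$\langle W^d\rangle\le C\delta\rho|\Lambda|,\qquad K(q)\le C. \tag{C3}$$

*Step 3: geometry.* We have $\langle\gamma_s\rangle=|\Lambda|\rho K(s)/s$. Taking expectations in Lemma 4 with $L=d$, and using (C1) and (C3), gives
$$\ell\rho\le\frac{K(\ell)}\ell\le\frac{8K(s)}s+\frac Cq\Big(\frac\ell d\Big)^4,\qquad s\le\ell\le d. \tag{C4}$$
The choice $s=q$ shows that $K(\ell)\le C\ell/q$ for $q\le\ell\le d$. Taking $\ell=d$ then gives $\rho\le C/(qd)$.

For the lower bound on $K$, let $\varepsilon$ be a small power of two. If $s\le\varepsilon d$, take $\ell=\varepsilon d$ in (C4). With (C2), this gives $8K(s)/s\ge(c\varepsilon-C\varepsilon^4)/q\ge c'/q$. If $s>\varepsilon d$, then $K(s)\ge s^2\rho\ge c\varepsilon s/q$ directly.

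Finally, (A5) and (C3) give $K(s)\xi(s)^4\le Cs^9/(qd^4)$. Since $K(s)\ge cs/q$, we obtain $\xi(s)\le Cs^2/d$. ∎

### D. The Gutzwiller density

Let $V_1\le1$. Write $e_G(\delta)$ for the lowest energy per site of $H$ over product states, and $e_G^g$ for that of $H_g$. The energy is affine in each single-site density matrix, so mixed product states give the same minima. The proof of Lemma 1 preserves product form, so minimizers have $\langle n_x\rangle\le C$.

Let $p_x=\langle\nu_x\rangle$ in a minimizer at $\delta=0$. Then
$$|\Lambda|\big(e_G(0)-e_G^g\big)\ge\sum_{\{x,y\}}v(x-y)p_xp_y-C\sum_x\sqrt{p_x}.$$
Let $r_j$ be the density of the set $X_j=\{x:4^{-j-1}<p_x\le4^{-j}\}$. Lemma 4, with $s=1$ and $\ell=L\in[16/r_j,32/r_j)$, gives $W(X_j)\ge ca^7r_j^6|\Lambda|$. Sets too sparse for this $\ell$ to fit in the torus contribute $o(|\Lambda|)$ in total. Dropping the interactions between different sets,
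$$e_G(0)-e_G^g\ge\sum_{j\ge0}\min_{r\ge0}\big(ca^716^{-j}r^6-C2^{-j}r\big)-o(1)\ge-Ca^{-7/5}.$$

For $C\le\delta\le V$, add fully excited columns with spacing $C(V/\delta)^{1/5}$ to the product minimizer of $H_g$. This gives $e_G(\delta)\le e_G^g-c\,\delta^{6/5}a^{-7/5}$. Since $\delta\rho_G\ge e_G(0)-e_G(\delta)$, Eq. (4) follows once $\delta$ exceeds a sufficiently large constant. ∎
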